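# A short proof of Power's classification of limit algebras by the algebraic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power proved that regular limits of digraph algebras with the conjugacy and star realisation properties are classified by the scaled $K_0$ group with its algebraic order. We give a self-contained proof in which the isomorphism comes from Elliott's back-and-forth and one norm estimate. The construction needs no structure theorem for normalisers, no removal of cocycles and no control of masas. For Power's companion theorem on ordered Bratteli diagrams we remove the back-and-forth as well.

## 1. The theorems

### Systems

Let $B_1\subseteq B_2\subseteq\cdots$ be finite-dimensional C\*-algebras with units $1_n$. The inclusions need not be unital. Let $C_n\subseteq A_n\subseteq B_n$ be increasing sequences of subalgebras such that $C_n$ is a masa of $B_n$ and $B_n=C^*(A_n)$. Thus $(A_n)$ is a system of digraph (FDCSL) algebras with injective star-extendible embeddings.

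Put $D_n=A_n\cap A_n^*$. Write $A_\infty,B_\infty,C_\infty,D_\infty$ for the unions and $A,B,C$ for the completions of the first three. Put $D=A\cap A^*$. Primes refer to a second system.

An *atom* of $C_n$ is a minimal projection. Choose matrix units $e_{pq}$ for $B_n$, indexed by pairs of atoms in the same simple summand, with $e_{pp}=p$. The algebra $A_n$ is spanned by the matrix units it contains.

A *normaliser* of $C$ is a partial isometry $v\in B$ with $vCv^*\subseteq C$ and $v^*Cv\subseteq C$. Its initial and final projections lie in $C$, and products and adjoints of normalisers are normalisers. The system is *regular* if every normaliser of $C_n$ in $A_n$ normalises $C_{n+1}$. All our systems are regular.

### The invariant

The algebra $D$ is the closure of $D_\infty$, so it is AF. This is standard [2, Theorem 4.7], and the appendix gives a proof.

By definition $K_0(A)=K_0(D)$, and the *scale* $\Sigma(A)$ is the set of classes of projections in $D$. The *algebraic order* $S=S(A)$ is the reflexive transitive relation on the scale given by
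$$[p]\,S\,[q]\iff vv^*=p\ \text{ and }\ v^*v=q\ \text{ for some matrix $v$ over }A .$$
Projections over an AF algebra with the same class are equivalent. So any representatives may be used, and if $p,q\in D$ then $v=pvq\in A$.

An *isomorphism of invariants* is a group isomorphism $\theta:K_0(A)\to K_0(A')$ carrying $\Sigma(A)$ onto $\Sigma(A')$ and $S(A)$ onto $S(A')$. It is automatically an isomorphism of ordered groups, since the scale generates the positive cone.

### Power's hypotheses

**Conjugacy property.** Suppose $m>n$ and $\alpha:B_n\to B_m$ is an injective \*-homomorphism that maps $A_n$ into $A_m$ and fixes $C_n$ pointwise. Then $\alpha=\operatorname{Ad}u|_{B_n}$ for some unitary $u\in D_m$.

**Star realisation property.** Let $R\subseteq S(A)$ be a connected reflexive transitive relation on a finite set $F$ of nonzero classes. Then some $M_N(B)$ contains a system of matrix units $(v_{xy})_{x,y\in F}$, normalising the diagonal algebra $C\otimes\mathbb C^N$, such that
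$$v_{xy}\in M_N(A)\ \text{ for }(x,y)\in R,\qquad [v_{xx}]=x .$$

Power's wording asks that, for $(x,y)\in R$, the entries of $v_{xy}$ be normalisers in $A$. This implies the condition above. Indeed, the entries in a column then have orthogonal initial projections and those in a row have orthogonal final projections, so $v_{xy}$ normalises $C\otimes\mathbb C^N$. By connectedness, the other matrix units are products of these and their adjoints.

**Theorem 1** (Power [1, Theorem 3.1]). *Let $A$ and $A'$ be limits of regular systems with the conjugacy and star realisation properties. Then $A$ and $A'$ are isometrically isomorphic if and only if their invariants are isomorphic. Every isomorphism of invariants is induced by a \*-isomorphism $B\to B'$ carrying $A$ onto $A'$.*

A system is *triangular* if $D_n=C_n$ for all $n$. Call a matrix unit $e=e_{pq}\in A_n$ *rigid* if the following holds for every $m\ge n$: the map $r\mapsto ere^*$ is the only bijection $\sigma$, from the atoms of $C_m$ under $q$ to those under $p$, for which every $e_{\sigma(r),r}$ belongs to $A_m$.

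**Theorem 2.** *Let $A$ and $A'$ be limits of regular triangular systems, each generated as a Banach algebra by its rigid matrix units. Then they are isometrically isomorphic if and only if their invariants are isomorphic. This applies to the triangular algebras of ordered Bratteli diagrams and to infinite tensor products of triangular digraph algebras.*

The case of ordered Bratteli diagrams is [1, Theorem 3.2].

## 2. Previous work and what is new

The case $A_n=B_n$ of Theorem 1 is Elliott's theorem [3]. For triangular algebras, $S(A)$ is the diagonal order of Peters, Poon and Wagner [4]. Later classifications [5, 6, 7, 8] treat other families, using richer invariants. The simplest proofs of [1, Theorems 3.1 and 3.2] that I know of are Power's own.

Power's construction adds four steps to Elliott's argument.

1. It fixes matrix units compatible with all the embeddings.
2. It quotes the structure theorem that every normaliser is $cw$, with $c\in C$ and $w$ a sum of matrix units [2, Lemma 5.5].
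3. It removes the resulting cocycle of coefficients $c_{ij}$ by a conjugation.
4. It keeps the intertwining maps regular and masa-preserving, prescribing each on the diagonal so as to invert its predecessor. The unitary given by the conjugacy property need not normalise the masa, so iterating this step needs an adjustment of the kind made in [9, §3].

**The construction in §3 uses none of these steps.** It rests on the observation that a normaliser within distance $1/2$ of $B_k$ moves atoms of $C_k$ to atoms. The permutation matrices of these moves satisfy the matrix unit relations automatically, so coefficients never appear. Finite-stage approximation also underlies the structure theorem in step 2, but we need only this one estimate. Our intertwining maps are not required to be regular or to respect masas. The back-and-forth itself is Elliott's.

**The proof of Theorem 2 uses no intertwining.** Once $\theta$ has identified the diagonals, the two algebras are the same set of operators. This argument also covers triangular infinite tensor products, which [1, Remark 3.3] suggests are not immediately accessible to the original method.

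The "only if" direction is not written out in [1]. We prove it in §4.

## 3. Constructing the isomorphism

Represent $B$ faithfully on a Hilbert space $H$. Let $\mathcal U_N$ be the unitary group of $\mathbb C1+M_N(D_\infty)$. A unitary of $M_N(D_k)$ is regarded as an element of $\mathcal U_N$ by extending it by the identity. We use two elementary facts about AF algebras.

* **(K1)** Every element of $\Sigma(A)$ is the class of a projection in $D_\infty$.
* **(K2)** Let $(p_i)$ and $(q_i)$ be finite orthogonal families of projections in $M_N(D_\infty)$ with $[p_i]=[q_i]$. Then some $u\in\mathcal U_N$ satisfies $up_iu^*=q_i$ for all $i$.

The first holds because close projections are equivalent. The second holds because equal classes have equal ranks in every summand at some finite stage.

**Lemma 3 (rounding).** *Let $(v_{xy})$ be a finite system of matrix units in $B$ consisting of normalisers. Then some $B_k$ contains a system of matrix units $(w_{xy})$ such that $w_{xx}=v_{xx}$, and $w_{xy}\in A_k$ whenever $v_{xy}\in A$.*

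*Proof.* The projections $v_{xx}$ lie in $C$, hence in $C_k$ for large $k$. Increase $k$ so that each $v=v_{xy}$ satisfies $\|v-a\|<1/2$ for some $a\in B_k$, with $a\in A_k$ if $v\in A$.

Let $q\le v_{yy}$ be an atom of $C_k$. Since $0\ne vq=v_{xx}vq$, there is an atom $p\le v_{xx}$ with $pvq\ne0$. As a product of normalisers, $pvq$ is a partial isometry, so it has norm $1$. Hence $paq=\lambda e_{pq}$ with
$$\|pvq-\lambda e_{pq}\|<\tfrac12<|\lambda| .$$
So the partial isometry $pvq:qH\to pH$ is invertible, and therefore unitary. As $v$ is a contraction, $vq=pvq$. Thus $vqv^*=p$ is an atom.

The maps $\sigma_{xy}(q)=v_{xy}qv_{xy}^*$ therefore send atoms under $v_{yy}$ to atoms under $v_{xx}$. They satisfy $\sigma_{xy}\sigma_{yz}=\sigma_{xz}$ and $\sigma_{xx}=\mathrm{id}$. Hence the operators
$$w_{xy}=\sum_{q\le v_{yy}}e_{\sigma_{xy}(q),\,q}$$
are matrix units with $w_{xx}=v_{xx}$. If $v_{xy}\in A$, each term $e_{pq}=\lambda^{-1}paq$ lies in $A_k$. ∎

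Now assume the hypotheses of Theorem 1, and let $\theta$ be an isomorphism of invariants. A *lift of $\theta$ on $B_n$* is a \*-homomorphism $\phi:B_n\to B'_\infty$ such that
$$\phi(A_n)\subseteq A'_\infty,\qquad [\phi(p)]=\theta[p]\ \text{ for every atom $p$ of }C_n .$$
A lift kills no atom, so it is injective. Every projection of $D_n$ is equivalent in $D_n$ to a sum of atoms, so the displayed equality holds for all projections of $D_n$. Consequently, if $\phi(A_n)\subseteq A'_m$ and $\psi$ is a lift of $\theta^{-1}$ on $B'_m$, then $\psi\phi$ is a lift of the identity.

**Existence.** *There is a lift of $\theta$ on every $B_n$.*

Write $\bar p=\theta[p]$. Fix a simple summand of $B_n$, and let $R$ be the restriction of $S(A')$ to the classes $\bar p$ of its atoms. If a matrix unit $e_{pq}$ of this summand lies in $A_n$, then $(\bar p,\bar q)\in R$. Such matrix units generate the summand as a C\*-algebra, so $R$ is connected.

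Star realise $R$ and apply Lemma 3 to the system $(M_N(A'_k))_k$. With $E_{pq}$ denoting scalar matrix units, the formula
$$e_{pq}\longmapsto w_{\bar p\bar q}\otimes E_{pq}$$
defines a \*-homomorphism on the summand. The direct sum over all summands is a \*-homomorphism $\Psi:B_n\to M_L(B'_\infty)$, for some $L$. It maps $A_n$ into $M_L(A'_\infty)$ and satisfies $[\Psi(p)]=\theta[p]$ for all atoms $p$.

The class $[\Psi(1_n)]=\theta[1_n]$ lies in $\Sigma(A')$. By (K1) and (K2), some $u\in\mathcal U'_L$ conjugates $\Psi(1_n)$ into the top left corner $D'_\infty$. Then $\operatorname{Ad}u\circ\Psi$ takes values in the corner $B'_\infty$, and it is a lift.

**Uniqueness.** *Every lift $\alpha$ of the identity on $B_n$ equals $\operatorname{Ad}u|_{B_n}$ for some $u\in\mathcal U_1$.*

By (K2), after a conjugation we may assume that $\alpha$ fixes every atom of $C_n$. It maps $A_n$ into some $A_m$ with $m>n$, so the conjugacy property applies.

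**Back and forth.** Let $\phi$ be a lift of $\theta$ on $B_n$. Choose $m>n$ with $\phi(A_n)\subseteq A'_m$, and any lift $\psi$ of $\theta^{-1}$ on $B'_m$. By uniqueness $\psi\phi=\operatorname{Ad}u$ on $B_n$. Replacing $\psi$ by the lift $\operatorname{Ad}u^*\circ\psi$ gives $\psi\phi=\mathrm{id}$.

Repeat this, exchanging the two systems each time. We obtain $n_1<m_1<n_2<\cdots$ and lifts $\phi_j$ on $B_{n_j}$ and $\psi_j$ on $B'_{m_j}$ with
$$\psi_j\phi_j=\mathrm{id},\qquad \phi_{j+1}\psi_j=\mathrm{id}.$$
On $B_{n_j}$ we have $\phi_{j+1}=\phi_{j+1}\psi_j\phi_j=\phi_j$, and likewise $\psi_{j+1}$ extends $\psi_j$. So these maps define mutually inverse \*-isomorphisms between $B_\infty$ and $B'_\infty$ that match $A_\infty$ with $A'_\infty$. They are isometric and extend to the completions. The resulting isomorphism induces $\theta$, because the classes of atoms generate $K_0(A)$. This proves the "if" direction and the last assertion of Theorem 1. ∎

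## 4. The "only if" direction

This direction holds for all regular systems. We use the standard representation of $B$ on the spectrum $X$ of $C$ (compare [10]). Identify the projections of $C$ with the compact open subsets of $X$.

Each matrix unit $e_{pq}$ of $B_n$ is a product of matrix units of $A_n$ and their adjoints, so it normalises every $C_m$ with $m\ge n$. The nonzero operators $e_{pq}r$, with $r$ an atom of $C_{n+1}$, therefore form systems of matrix units on disjoint sets of atoms. Completing these to matrix units for $B_{n+1}$, we arrange inductively that every matrix unit is a sum of matrix units of the next stage.

Conjugation by $e=e_{pq}$ gives a homeomorphism $x\mapsto e(x)$ of $q$ onto $p$. Let $e$ act on $\ell^2(X)$ by $e\delta_x=\delta_{e(x)}$ for $x\in q$, and $e\delta_x=0$ otherwise. This gives compatible faithful representations of the $B_n$, and hence a faithful representation of $B$.

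For $x\in X$ and large $k$, let $r_k$ be the atom of $C_k$ containing $x$. Then
$$\|b\delta_x\|=\lim_k\|br_k\|\qquad(b\in B).\tag{1}$$
Indeed, for $b\in B_k$ the operator $r_kb^*br_k$ is a scalar multiple of $r_k$, so $\|b\delta_x\|=\|br_k\|$. The general case follows by approximation.

Let $\Phi:A\to A'$ be an isometric isomorphism. The projections in $A$ are its idempotents of norm at most $1$, and their closed span is $D$. So $\Phi$ restricts to a \*-isomorphism $D\to D'$ and induces an isomorphism of scaled groups.

Suppose $v\in A$, and $vv^*=p$ and $v^*v=q$ are projections in $D$. Denote images under $\Phi$ by primes. Since $v'=v'q'$ is a contraction, $q'-v'^*v'\ge0$. Since $\|va\|=\|qa\|$ for all $a\in A$, we have $\|v'a'\|=\|q'a'\|$ for all $a'\in A'$. By (1), $\|v'\delta_x\|=\|q'\delta_x\|$ for all $x\in X'$. The positive operator $q'-v'^*v'$ thus has zero diagonal, so it is zero.

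The same argument, starting from $\|av\|=\|ap\|$, gives $v'v'^*=p'$. Hence $\Phi$ preserves the algebraic order, and so does $\Phi^{-1}$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Necessity was proved in §4, whose representation we keep. A *partial permutation of $A$* is a sum of matrix units of some $A_k$ lying in distinct rows and distinct columns. For projections $p,q\in C$,
$$[p]\,S\,[q]\iff\text{some partial permutation of $A$ maps $q$ onto $p$.}\tag{2}$$

The implication from right to left is clear. For the other we repeat the determinant argument of [1, Lemma 2.2]. Let $v\in A$ be a partial isometry from $q$ to $p$. Choose $k$ with $p,q\in C_k$ and $a=paq\in A_k$ with $\|v-a\|<1$. Then $a$ is invertible from the range of $q$ to the range of $p$. So its scalar matrix, indexed by the atoms under $p$ and $q$, is square and invertible. A nonzero term of its determinant gives the partial permutation.

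Since $D=C$, we have $K_0(A)=C_c(X,\mathbb Z)$. The scale is the set of compact open subsets of $X$, with $p\subseteq q$ exactly when $q-p\in\Sigma(A)$. By Stone duality, an isomorphism of invariants is induced by a homeomorphism $X\to X'$. Use it to identify $X$ with $X'$. Now $A$ and $A'$ act on the same space $\ell^2(X)$ and have the same order $S$. **We claim that $A=A'$.**

Let $e=e_{pq}$ be a rigid matrix unit of $A$. By (2), some partial permutation $w$ of $A'$ maps $q$ onto $p$. For any compact open $r\subseteq q$, the partial isometries $wr$ and $w(q-r)$ show that
$$[wrw^*]\,S\,[r],\qquad [p-wrw^*]\,S\,[q-r].$$
By (2), these two relations are realised by partial permutations of $A$. Their sum is a partial permutation of $A$ from $q$ onto $p$, so by rigidity it is $e$. Hence $ere^*=wrw^*$.

This holds for every $r$, so $e$ and $w$ define the same homeomorphism, and $e=w\in A'$. Thus $A\subseteq A'$, and by symmetry $A=A'$.

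It remains to check rigidity in the two families.

*Ordered Bratteli diagrams.* Here each $A_n$ is a direct sum of upper triangular matrix algebras. Its summands are placed as consecutive diagonal blocks in each summand of $A_m$. So, in a given summand of $A_m$, a matrix unit of $A_n$ occupies positions $(i_t,j_t)$ that interlace, as noted in [1]:
$$i_1\le j_1<i_2\le j_2<\cdots .$$
An upper triangular matching of these columns with these rows must send $j_1$ to $i_1$, then $j_2$ to $i_2$, and so on.

*Tensor products.* Here $A_m=A_n\otimes E$, where $E$ is the digraph algebra of a finite partial order, and the embedding is $a\mapsto a\otimes1$. A bijection as in the definition of rigidity has the form $q\otimes r\mapsto p\otimes\tau(r)$, where $\tau$ permutes the atoms of $E$ and $\tau(r)\preceq r$ for all $r$. Such a permutation of a finite partially ordered set is the identity. ∎

## Appendix: $D$ is the closure of $D_\infty$

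Let $h=h^*\in A$ and $\varepsilon>0$. Choose $y\in B_n$ with $\|h-y\|<\varepsilon$, and let $d=\dim C_n\geq 1$. Choose $m\ge n$ and $a\in A_m$ with $\|h-a\|<\varepsilon/d$.

By regularity, the matrix units of $B_n$ group the atoms of $C_m$ under $1_n$ into orbits of size at most $d$. The orbit sums $z$ commute with $B_n$ and add up to $1_n$. Hence $b=\sum_z zaz\in A_m$ satisfies $\|b-y\|\le\|a-y\|<2\varepsilon$.

If $e_{rs}\notin D_m$, then one of the entries $a_{rs},a_{sr}$ vanishes, so $|a_{rs}|\le\|a-a^*\|<2\varepsilon/d$. Delete all such entries from $b$. The result lies in $D_m$, and it differs from $b$ by at most $2\varepsilon$ because the blocks have size at most $d$. Thus $\operatorname{dist}(h,D_m)<5\varepsilon$. ∎
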